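\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\new}{\mathrm{new}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
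\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hh}{\hat h}
\newcommand{\adeg}{\widehat{\deg}\,}

\title{Modular degrees and the Mazur and Swinnerton-Dyer critical subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $E/\bQ$ be an optimal elliptic curve of conductor $N$. Chen showed that in analytic rank at least two, the {\em critical subgroup} of $E$ is torsion provided a certain polynomial, of degree growing with $N$, is essentially irreducible. For root number $+1$ we prove a criterion with no hypothesis on this polynomial: if the critical subgroup is infinite, then the congruence number between the newform of $E$ and the other newforms of level $N$ and analytic rank at least two is $\gg N^{1/12-\varepsilon}$. In particular, the critical subgroup is torsion for all but finitely many curves of root number $+1$ that admit no such congruence. The proof compares an Arakelov bound for the heights of critical orbits with the divisibility of their traces by the modular degree. We also weaken the factorization hypothesis in Chen's theorem, for either root number.
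\end{abstract}

\maketitle

\section{Introduction}
\label{sec: intro}

\subsection{Preliminaries}
Throughout, $E/\bQ$ is an optimal elliptic curve with conductor $N$, newform $f$ and analytic rank $r_{\an}(E)$. We write $\varphi: X_0(N)\to E$ for the optimal parametrization with $\varphi(\infty)=0$, and $\omega=\varphi^*\omega_E$ for the pullback of a N\'eron differential. The zeros of $\omega$ are the {\em critical points}. A {\em critical orbit} is an orbit of $\mathrm{Gal}(\overline{\bQ}/\bQ)$ on the critical points.

\begin{Def}[Mazur and Swinnerton-Dyer \cite{MSD}]
The {\em critical subgroup} $E_{\crit}(\bQ)\subseteq E(\bQ)$ is generated by the traces to $\bQ$ of the points $\varphi(P)$, with $P$ critical.
\end{Def}

Heegner points give nothing of infinite order in $E(\bQ)$ once $r_{\an}(E)\geq 2$, and one would like to know whether critical points do better.

\begin{question}[Chen \cite{Chen}]
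\label{q: chen}
Can $E_{\crit}(\bQ)$ be infinite when $r_{\an}(E)\geq 2$?
\end{question}

Delaunay \cite{Delaunay} studied critical points numerically. Chen introduced the {\em critical $j$-polynomial}
\[
F_{E,j}(x)=\prod_{P \text{ not a cusp}}(x-j(P))^{n_P}\in\bQ[x],\qquad n_P=\ord_P\omega,
\]
and its analogue $F_{E,h}$ for other modular functions $h$. His main theorem states that $E_{\crit}(\bQ)$ is torsion if $r_{\an}(E)\ge2$ and either some $F_{E,h}$ is irreducible, or $F_{E,j}$ is one irreducible polynomial times powers of Hilbert class polynomials belonging to distinct quadratic fields. He computed these polynomials for the eighteen curves of rank two with $N<1000$ in order to apply it to them. Further algorithms for ramification points are given by Wang \cite{Wang}. As far as we know, every earlier result on Question~\ref{q: chen} depends on determining the Galois action on the critical points.

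\subsection{Main results}
Our main theorem needs no information about this Galois action. For $p\mid N$ let $\epsilon_p$ be the eigenvalue on $f$ of the Atkin--Lehner involution $w_p$ attached to the full power of $p$ in $N$. The root number of $E$ is $-\prod_p\epsilon_p$. Let $\bT$ be the ring generated by the Hecke operators $T_q$, $q\nmid N$, on $S_2(\Gamma_0(N))$.

\begin{Def}
Let $\Sigma(E)$ be the set of newforms $g\neq f$ of weight $2$ on $\Gamma_0(N)$, of level exactly $N$, that have the same Atkin--Lehner eigenvalues as $f$ and satisfy $L(g,1)=0$. Let $c(E)$ be the least positive integer $c$ for which some $t\in\bT$ satisfies $tf=cf$ and $tg=0$ for all $g\in\Sigma(E)$.
\end{Def}

The congruence number $c(E)$ exists by strong multiplicity one. It equals $1$ exactly when there is no $g\in\Sigma(E)$ whose eigenvalues on $\bT$ agree with those of $f$ modulo a prime of $\overline{\bQ}$. If the root number is $+1$, then every form in $\Sigma(E)$ has analytic rank at least two, so one expects this set to be small. For example, it is empty for {\bf 389a} (see \cite{AS}).

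Put $H(E)=\max(|c_4|^3,|\Delta_E|)$, where $c_4$ and $\Delta_E$ are the usual invariants of a minimal Weierstrass equation. Note that $H(E)\geq|\Delta_E|\geq N$.

\begin{theorem}
\label{thm: main}
For every $\varepsilon>0$ there is an effective constant $C_\varepsilon>0$ with the following property. If $E$ has root number $+1$ and
\[
c(E)<C_\varepsilon\, H(E)^{1/12-\varepsilon},
\]
then $\rank(E_{\crit}(\bQ))=0$.
\end{theorem}

There is no condition on the factorization of $N$, on the reduction of $E$, or on its Galois representations.

\begin{corollary}
\label{cor: finite}
There is an effective constant $N_0$ such that $E_{\crit}(\bQ)$ is torsion for every $E$ of root number $+1$ and conductor $N\geq N_0$ whose newform is not congruent to another newform of level $N$ and analytic rank at least two.
\end{corollary}

Under the generalized Riemann hypothesis, congruences can be removed from the statement.

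\begin{corollary}
\label{cor: grh}
Assume the Riemann hypothesis for Rankin--Selberg $L$-functions of weight two newforms, and let $\varepsilon>0$. If $E$ has root number $+1$, if $N$ is large in terms of $\varepsilon$, and if
\[
\#\Sigma(E)\leq\Bigl(\frac1{12}-\varepsilon\Bigr)\frac{\log N}{\log\log N},
\]
then $E_{\crit}(\bQ)$ is torsion.
\end{corollary}

We also extend Chen's criterion itself. Write $F_{E,j}=F_{\mathrm{CM}}\cdot F_0$, where $F_{\mathrm{CM}}$ is a product of Hilbert class polynomials and no root of $F_0$ is a singular modulus.

\begin{theorem}
\label{thm: factor}
Suppose $r_{\an}(E)\geq2$.
\begin{enumerate}
\item Let $s$ be the number of critical orbits that consist neither of cusps nor of CM points. Then $\rank(E_{\crit}(\bQ))\leq\max(0,s-1)$. In particular, $E_{\crit}(\bQ)$ is torsion if $F_0$ is irreducible or constant, whatever $F_{\mathrm{CM}}$ may be.
\item Suppose that some $\epsilon_p$ is $-1$, as is the case for root number $+1$. If $F_0$ is a product of irreducible polynomials that define pairwise non-isomorphic number fields, then $E_{\crit}(\bQ)$ is torsion.
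\end{enumerate}
\end{theorem}

Part (1) contains Chen's theorem, since his proof uses the irreducibility of $F_{E,h}$ only to obtain $s\leq 1$. Part (2) allows any number of factors, for instance factors of distinct degrees.

These results do not settle Question~\ref{q: chen}. We have not removed the hypothesis on $c(E)$, nor proved that it holds for infinitely many curves of rank two. We have also not evaluated $C_\varepsilon$, and we add no individual curve to Chen's table.

Here is the idea of Theorem~\ref{thm: main}. Let $m=\deg\varphi$, and ignore factors $H(E)^{\varepsilon}$. The sum of $\varphi$ over a critical orbit has height at most $mN$. On the other hand, $c(E)$ times this sum is divisible by $m$ in $E(\bQ)$, so its height is either zero or at least $m^2/c(E)^2$. Since $m\geq N H(E)^{1/6}$, the second case forces $c(E)\geq H(E)^{1/12}$.

Section~\ref{sec: height} contains the height bound and Section~\ref{sec: div} the divisibility. The results stated above are deduced in Section~\ref{sec: crit}. All implied constants are effective, and are absolute unless they carry a subscript.

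\section{Heights of critical orbits}
\label{sec: height}

Put $X=X_0(N)$, $J=J_0(N)$, $d_N=[\mathrm{SL}_2(\bZ):\Gamma_0(N)]$, and
\[
m=\deg\varphi,\qquad \Lambda=(\log N)^2+\log m.
\]
The genus formula gives $\sum_P n_P\leq d_N$. From now on $h$ denotes the absolute logarithmic Weil height. On $J$ and on $E$ we write $\hh(x)=\langle x,x\rangle$, for the N\'eron--Tate pairing given by the canonical principal polarization. This section proves the following bound, which holds for every $E$.

\begin{theorem}
\label{thm: height}
Let $Z\neq Z'$ be critical orbits of the same size, on which $j$ avoids the values $0,1728,\infty$. Then the class $[Z-Z']\in J(\bQ)$ satisfies
\[
\hh([Z-Z'])\ll d_N\Lambda.
\]
\end{theorem}

The point is that the bound is linear in $d_N$, although the orbits may have about $d_N$ points. Arakelov theory has been used to compare heights on $X_0(p)$ and $J_0(p)$ by Parent \cite{Parent}. As we need only an upper bound, we can dispense with canonical Green functions and with a description of the bad fibres.

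We record an estimate for the area $\Omega$ of the period lattice $w(\bZ+\tau\bZ)$ of $\omega_E$, where $\tau$ lies in the standard fundamental domain. We have $c_4=(2\pi/w)^4E_4(\tau)$ and $\Delta_E=(2\pi/w)^{12}\Delta(\tau)$, so $H(E)\ll|w|^{-12}$. Also $\operatorname{Im}\tau\ll\log H(E)$, because $|j(\tau)|\leq H(E)$. Hence
\begin{equation}
\label{eq: area}
\Omega=|w|^2\operatorname{Im}\tau\ll H(E)^{-1/6}\log H(E)\ll1.
\end{equation}

\subsection{An integral model}
Let $\cY$ be the normalization of the $j$-line $\bP^1_{\bZ}$ in $\bQ(X)$, and let $\cX\to\cY$ be its minimal desingularization. Let $\cK$ be the canonical sheaf of $\cX/\bZ$. A nonzero rational differential on $X$ is a rational section of $\cK$, and $\Div_{\cX}$ will denote its divisor as such. We refer to \cite[Section 6.4 and Chapter 9]{Liu} for the standard facts about arithmetic surfaces used below. Set
\[
\xi=\frac{dj}{j(j-1728)},\qquad r=\frac{\omega}{\xi}.
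\]
The function $r$ is the one used in Chen's algorithms.

\begin{lemma}
\label{lem: model}
\begin{enumerate}
\item $\Div_{\cX}(\omega)\geq0$.
\item There is a positive integer $M$ with $\log M\ll(\log N)^2$ such that
\[
\Div_{\cX}(\xi)\leq j^*(\infty)+\Div(M).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The differential $\omega_E$ generates the canonical sheaf of the minimal regular model $\cE$ of $E$. After blowing up closed points, we obtain $\cX'\to\cX$ such that $\varphi$ extends to $\cX'\to\cE$. This is a generically \'etale morphism of regular schemes, hence a local complete intersection. Its Jacobian determinant maps the pullback of the canonical sheaf of $\cE$ into that of $\cX'$. Thus $\Div_{\cX'}(\omega)\geq0$. The claim follows, since $\cX'\to\cX$ is an isomorphism outside finitely many closed points of $\cX$.

(2) Let $M$ be the product, over $p\mid 6N$, of the largest power of $p$ not exceeding $p\,d_N$. Then $\log M\ll(\log N)^2$. Put $W=\Div_{\cX}(\xi)-j^*(\infty)-\Div(M)$.

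On $X$, the order of $\xi$ is $-1$ above $j=0$ and $j=1728$, it is $e-1$ at a cusp of width $e$, and it is $0$ elsewhere. So the horizontal coefficients of $W$ are at most $0$.

Next let $\Gamma$ be a vertical prime divisor of $\cY$, lying over $p$. It dominates $\bP^1_{\bF_p}$, so $\ord_\Gamma\xi$ is the valuation of the different of $\cO_{\cY,\Gamma}$ over $\bZ[j]_{(p)}$. If $p\nmid6N$, then $\cY\to\bP^1_\bZ$ is \'etale at the generic point of $\Gamma$, and this valuation is $0$. In general, let $\delta\leq d_N$ be the degree of the extension of completed fields. The element $1/(p\delta)$ has trace $1/p$, so it does not lie in the inverse different. For $p\mid 6N$ this gives $\ord_\Gamma\xi<\ord_\Gamma(p\delta)\leq\ord_\Gamma M$. (A sharper bound of this kind, due to Lenstra, is used in \cite{Jav}.)

It follows that the positive part $W^+$ of $W$ is supported on curves $C$ contracted by $\cX\to\cY$. Such a curve has intersection number $0$ with $j^*(\infty)$ and with $\Div(M)$. By minimality and Castelnuovo's criterion, $\cK\cdot C\geq0$. Hence
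\[
0\leq W\cdot W^+\leq W^+\cdot W^+.
\]
The intersection form on the contracted curves is negative definite, so $W^+=0$.
\end{proof}

\begin{lemma}
\label{lem: total}
There is a real number $S\geq1$ with $S\ll\sqrt m$ such that $|r|\leq S\max(1,|j|)$ away from the cusps of $X(\bC)$. Moreover,
\[
\sum_{P\text{ not a cusp}}n_P\,h(j(P))\ll d_N\Lambda.
\]
\end{lemma}

\begin{proof}
Write $\omega=F(z)\,dz$. For $\gamma\in\mathrm{SL}_2(\bZ)$ and $z$ in the standard fundamental domain,
\[
|r(\gamma z)|=\frac1{2\pi}\,\bigl|(F|_2\gamma)(z)\bigr|\,\Bigl|\frac{E_4E_6}{\Delta}(z)\Bigr|\ll\bigl|(F|_2\gamma)(z)\bigr|\max(1,|j(z)|).
\]
The Euclidean disc of radius $1/2$ about $z$ maps to $X(1)$ with bounded multiplicity. The mean value inequality on this disc and \eqref{eq: area} give
\[
\bigl|(F|_2\gamma)(z)\bigr|^2\ll\frac i2\int_{X(\bC)}\omega\wedge\overline\omega=m\Omega\ll m.
\]
This proves the first assertion.

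Lemma~\ref{lem: model} gives $\Div(Mr)\geq-j^*(\infty)$, so $Mr$ is integral over $\bZ[j]$. Its norm to $\bQ(j)$ is therefore a nonzero polynomial $\Phi\in\bZ[j]$, and $|\Phi|\leq(MS)^{d_N}$ on the unit circle. Away from the cusps we have $\ord_Pr\geq n_P$, so $F_{E,j}$ divides $\Phi$ over $\bQ$. The sum of the heights of the roots of $\Phi$ is at most its logarithmic Mahler measure, which is at most $d_N\log(MS)$.
\end{proof}

\subsection{Separation of critical points}
Let $Z,Z'$ be as in Theorem~\ref{thm: height}. Let $\cZ,\cZ'$ be their closures in $\cX$, with ideal sheaves $\cI,\cI'$. Fix $P\in Z$ and put
\[
K=\bQ(P),\qquad d=[K:\bQ],\qquad n=n_P,\qquad h_0=h(j(P)).
\]
Since $nd\leq d_N$, Lemma~\ref{lem: total} gives
\begin{equation}
\label{eq: budget}
(n+1)\,d\,(h_0+\Lambda)\ll d_N\Lambda.
\end{equation}
The function $u=j-j(P)$ is a local parameter at $P$, and
\[
\omega=(bu^n+\cdots)\,du\qquad\text{with } b\in K^\times.
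\]
The product formula for $b$ will show that the other critical points cannot be very close to $P$, at finite or at infinite places. Below, $v$ runs over the finite places of $K$, with $|x|_v=(\mathrm Nv)^{-\ord_vx}$, and $\sigma$ runs over the embeddings $K\to\bC$.

Let $\iota:\operatorname{Spec}\cO_K\to\cX$ extend $P$, and let $\fa\subseteq\cO_K$ be the ideal cut out by $\cZ'$. Both $\iota^*\cI$ and $\iota^*\cK$ are lattices in the cotangent line $K\,du$ at $P$. The natural maps $\cI/\cI^2\to\Omega^1_{\cX/\bZ}|_{\cZ}\to\cK|_{\cZ}$ show that
\begin{equation}
\label{eq: lattices}
\iota^*\cI\subseteq\iota^*\cK.
\end{equation}
Let $\|\cdot\|_v$ be the norm on the cotangent line defined by $\iota^*\cK$. By Lemma~\ref{lem: model}(2),
\[
\|du\|_v\geq\frac{|M\,j(P)(j(P)-1728)|_v}{\max(1,|j(P)|_v)}.
\]
Summing logarithms and using the product formula, we find
\begin{equation}
\label{eq: du}
\sum_v\log\|du\|_v\geq-A,\qquad\text{where } A=d\,(\log M+3h_0+\log1729).
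\end{equation}
Note that $(n+1)A\ll d_N\Lambda$ by \eqref{eq: budget}.

\begin{lemma}
\label{lem: sep}
We have $\log\mathrm N\fa\ll d_N\Lambda$. Moreover, there are numbers $0<\delta_Q<1$, for $Q\in Z\cup Z'\subset X(\bC)$, invariant under complex conjugation of $Q$, such that:
\begin{enumerate}
\item the points $Q$ have pairwise disjoint neighbourhoods $U_Q$, and $j$ maps $U_Q$ isomorphically onto the open disc of radius $\delta_Q$ about $j(Q)$;
\item $\sum_Q\log(1/\delta_Q)\ll d_N\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem: model}(1), $\omega$ is a global section of $\cK\otimes\cI^n\otimes\cI'$. Pulling it back by $\iota$ and using \eqref{eq: lattices}, we get
\[
b\,(du)^{\otimes(n+1)}\in\fa\cdot(\iota^*\cK)^{\otimes(n+1)}.
\]
Together with \eqref{eq: du} and the product formula, this gives
\begin{equation}
\label{eq: b}
0\leq\log\mathrm N\fa\leq\sum_\sigma\log|\sigma b|+(n+1)A.
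\end{equation}

For $Q=\sigma P$ put $\rho_Q=\frac12\min(1,|j(Q)|,|j(Q)-1728|)$. Since $h(1/x)=h(x)$,
\begin{equation}
\label{eq: rho}
\sum_{Q\in Z}\log(1/\rho_Q)\ll d\,(h_0+1).
\end{equation}
The map $j$ is unramified over the disc of radius $\rho_Q$ about $j(Q)$. So $u=j-j(Q)$ is a coordinate on the component of the preimage of this disc that contains $Q$. On that component $|j|$ and $|j-1728|$ are at least $\rho_Q$, and Lemma~\ref{lem: total} gives
\[
\Bigl|\frac\omega{du}\Bigr|\leq\frac{S\max(1,|j|)}{|j|\,|j-1728|}\leq\frac S{\rho_Q}.
\]
By the maximum principle, the holomorphic function
\[
\Theta(u)=\frac{\rho_Q^{n+1}}{S\,u^n}\cdot\frac{\omega}{du}
\]
is bounded by $1$ on $|u|<\rho_Q$. Put $\theta_Q=|\Theta(0)|=|\sigma b|\,\rho_Q^{n+1}/S$.

From $\theta_Q\leq1$, \eqref{eq: rho} and \eqref{eq: budget} we get $\sum_\sigma\log|\sigma b|\leq O(d_N\Lambda)$. So \eqref{eq: b} yields the bound for $\log\mathrm N\fa$. In the other direction, \eqref{eq: b} gives $\sum_\sigma\log|\sigma b|\geq-(n+1)A$, and therefore
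\[
\sum_{Q\in Z}\log(1/\theta_Q)\ll d_N\Lambda.
\]
Define $\delta_Q=\rho_Q\theta_Q/3$, and do the same for $Z'$. Then (2) holds.

Let $U_Q$ be the coordinate disc $|u|<\delta_Q$. By the Schwarz--Pick lemma, $\Theta$ has no zero with $|u|<\rho_Q\theta_Q$. Thus the larger coordinate disc $|u|<3\delta_Q$ contains no critical point except $Q$. Suppose that $U_Q$ meets $U_{Q'}$, and that $\delta_{Q'}\leq\delta_Q$. Then $|j-j(Q)|<3\delta_Q$ on the connected set $U_{Q'}$, so $U_{Q'}$ lies in the larger coordinate disc about $Q$. Hence $Q'=Q$, which proves (1).
\end{proof}

\subsection{Proof of Theorem~\ref{thm: height}}
We use the arithmetic Hodge index theorem of Faltings and Hriljac \cite{Faltings,Hriljac} in the following form. Let $\mathcal M$ be a line bundle on $\cX$ with a smooth, conjugation-invariant Hermitian metric. If its generic fibre has degree $0$ and class $x\in J(\bQ)$, then
\begin{equation}
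\label{eq: hodge}
\mathcal M\cdot\mathcal M\leq-\hh(x).
\end{equation}
Indeed, equality holds for an extension of $x$ (with rational coefficients) that has curvature zero and degree zero on every vertical curve. Any other extension differs from it by a vertical arithmetic divisor, which is orthogonal to it and has non-positive square.

Fix once and for all a smooth function $\lambda$ on $(0,\infty)$ with $\lambda(t)=-\log t$ for $t\leq1/2$ and $\lambda(t)=0$ for $t\geq3/4$. Let $G$ be the function equal to $\lambda(|j-j(Q)|/\delta_Q)$ on $U_Q$ for each $Q\in Z$, and to $0$ elsewhere. Let $\cL$ be the bundle $\cO(\cZ)$, metrized so that its canonical section has norm $e^{-G}$. Define $\cL'$ from $Z'$ in the same way. For any Hermitian line bundle $\mathcal M$,
\[
\mathcal M\cdot\cL=\adeg\iota^*\mathcal M+\int_{X(\bC)}G\,c_1(\mathcal M).
\]
Since the discs $U_Q$ are disjoint, $\cL'\cdot\cL=\log\mathrm N\fa\ll d_N\Lambda$.

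Now take $\mathcal M=\cL$. The integral over $U_Q$ is unchanged by rescaling the coordinate, so it is a constant depending only on $\lambda$. The dual of $\iota^*\cL$ is the lattice $\iota^*\cI$, in which $du$ has norm $\delta_{\sigma P}$ at $\sigma$. At a finite place $v$ its norm is at least $\|du\|_v$, by \eqref{eq: lattices}. So \eqref{eq: du} and Lemma~\ref{lem: sep} give
\[
\cL\cdot\cL\geq\sum_v\log\|du\|_v+\sum_{Q\in Z}\log\delta_Q-O(d)\geq-O(d_N\Lambda).
\]
The same bound holds for $\cL'$. Applying \eqref{eq: hodge} to $\cL\otimes\cL'^{-1}$, we conclude that
\[
\hh([Z-Z'])\leq2\,\cL\cdot\cL'-\cL\cdot\cL-\cL'\cdot\cL'\ll d_N\Lambda.
\]
This proves Theorem~\ref{thm: height}. \qed

\section{Divisibility by the modular degree}
\label{sec: div}

In the theory of visibility \cite{CM,AS}, a congruence between $f$ and a form of rank zero prevents points of $E(\bQ)$ from lifting to $J(\bQ)$, and thereby produces cohomology classes. We use the same mechanism to restrict the points that do lift.

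\begin{Prop}
\label{prop: div}
There is a positive integer $k\ll_\varepsilon c(E)\,|\Delta_E|^\varepsilon$ such that
\[
k\cdot\varphi_*J(\bQ)\subseteq m\,E(\bQ).
\]
\end{Prop}

The definition of $c(E)$ ignores old forms, many of which have positive rank, so we treat these first. For $p\mid N$ let $\alpha,\beta:X_0(N)\to X_0(N/p)$ be the two degeneracy maps, and put
\[
J_p=\alpha^*J_0(N/p)+\beta^*J_0(N/p),\qquad J^{\new}=J\Big/\sum_{p\mid N}J_p.
\]
The subvariety $J_p$ is the sum of the isotypic components of $J$ belonging to newforms of level dividing $N/p$. It is therefore stable under every endomorphism of $J$ defined over $\bQ$. As $E$ is optimal, $\varphi^*$ embeds $E$ in $J$.

\begin{lemma}
\label{lem: local}
Let $E'$ be an elliptic curve and $A$ an abelian variety over $\bQ_p$. Suppose that $E'[a]$ embeds in $A$ as a Galois module, where $a\geq1$.
\begin{enumerate}
\item If $E'$ has multiplicative reduction and $A$ has good reduction, then $a$ divides $\ord_p\Delta_{E'}$.
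\item If $p\geq11$, $E'$ has additive reduction and $A$ is semistable, then $a$ divides $12$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work over the ring of integers $R$ of the completed maximal unramified extension of $\bQ_p$.

(1) Here $E'$ is a Tate curve, and $E'[a]$ is an extension of $\bZ/a$ by $\mu_a$ whose Kummer class is the Tate parameter. Let $\mathcal G_1\subseteq\mathcal G$ be the closures of $\mu_a\subseteq E'[a]$ in the abelian scheme extending $A$. They are finite flat over $R$. The point $1\in\bZ/a$ extends to an $R$-point of $\mathcal G/\mathcal G_1$, and its preimage in $\mathcal G$ is a $\mathcal G_1$-torsor. Likewise the identity of $\mu_a$, viewed as a point of the Cartier dual of $\mathcal G_1$, extends to a homomorphism $\mathcal G_1\to\mu_a$ over $R$. Pushing out the torsor shows that the Kummer class lies in $H^1_{\mathrm{fppf}}(R,\mu_a)=R^\times/R^{\times a}$. So $a$ divides the valuation of the Tate parameter, which is $\ord_p\Delta_{E'}$.

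(2) Let $\ell\neq p$ be a prime and let $\ell^i\mid a$. Some element $\tau$ of inertia acts on $T_\ell E'$ with eigenvalues $\zeta^{\pm1}$, where $\zeta$ has order $2,3,4$ or $6$. Thus $\det(\tau-1)\in\{1,2,3,4\}$. Since $A$ is semistable, $(\tau-1)^2$ kills $A[\ell^i]$ \cite{SGA7}. Hence $\ell^i$ divides $\det(\tau-1)$.

It remains to exclude $p\mid a$. The module $A[p]$ is an extension of an unramified module by the generic fibre of a finite flat group scheme \cite{SGA7}. So if $p\mid a$, each Jordan--H\"older factor of $E'[p]$ extends to a finite flat group scheme over $R$.

If $E'$ is potentially multiplicative, one of these factors is the ramified quadratic character. This is impossible, as the only group schemes of order $p$ over $R$ are $\bZ/p$ and $\mu_p$.

Otherwise $E'$ acquires good reduction over a cyclic, totally ramified extension of degree $2,3,4$ or $6$. A generator of the Galois group acts on the special fibre $\tilde E$ by an automorphism $\zeta\neq1$ \cite{ST}. Taking closures, a Jordan--H\"older filtration of $E'[p]$ extends to the good model. The ramification index is less than $p-1$, so passing to generic fibres is fully faithful on finite flat commutative group schemes \cite[Corollaire 3.3.6]{Raynaud}. The graded pieces are thus base changes from $R$, compatibly with the Galois action, and $\zeta$ acts trivially on their special fibres. It follows that $(\zeta-1)^2$ kills the group scheme $\tilde E[p]$. Then $p$ divides $\deg(\zeta-1)\in\{1,2,3,4\}$, a contradiction.
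\end{proof}

For small additive primes we use an explicit operator instead. Related descriptions of the new subspace appear in \cite{BP}.

\begin{lemma}
\label{lem: proj}
If $p^2\mid N$, then some endomorphism of $J$ over $\bQ$ kills $J_p$ and acts on $\varphi^*E$ as multiplication by $2p^2(p^2-1)$.
\end{lemma}

\begin{proof}
Both $\alpha$ and $\beta$ have degree $p$. Let $\nu=\ord_p(N/p)\geq1$. View a point of $X_0(N/p)$ as a chain $A_0\to\cdots\to A_\nu$ of $p$-isogenies with cyclic composite, together with level structure prime to $p$. The correspondence $Y=\alpha_*\beta^*\beta_*\alpha^*$ appends a last term, deletes the first, prepends a new first term, and deletes the last. Let $\pi:X_0(N/p)\to X_0(N/p^2)$ delete $A_0$. Counting the choices gives
\[
Y=\begin{cases}p\,\pi^*\pi_*&\text{if }\nu\geq2,\text{ where }\deg\pi=p,\\
1+(p-1)\pi^*\pi_*&\text{if }\nu=1,\text{ where }\deg\pi=p+1.\end{cases}
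\]
So the eigenvalues of $Y$ on homology lie in $\{0,1,p^2\}$.

For the Hodge inner product on $H_1(J,\bR)$, the operators $\alpha^*\alpha_*/p$ and $\beta^*\beta_*/p$ are the orthogonal projections onto two subspaces whose sum is $H_1(J_p,\bR)$. The squared cosines of the principal angles between these subspaces are eigenvalues of $Y/p^2$, so the cosines lie in $\{0,1/p,1\}$. Therefore the self-adjoint operator $V=\alpha^*\alpha_*+\beta^*\beta_*$ has eigenvalues in $\{p,p-1,p+1,2p\}$ on $H_1(J_p,\bR)$. As $f$ is new, $V$ kills $\varphi^*E$. The endomorphism $(V-p)(V-2p)((V-p)^2-1)$ has the required properties.
\end{proof}

The next lemma is in the spirit of the work of Ribet and Takahashi \cite{RT}, who relate the old part of the modular degree to the numbers $\ord_p\Delta_E$.

\begin{lemma}
\label{lem: old}
The kernel of the composite $E\to J\to J^{\new}$ has exponent $e\ll_\varepsilon|\Delta_E|^\varepsilon$.
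\end{lemma}

\begin{proof}
List the primes dividing $N$ as $p_1,p_2,\dots$. Let $E_i$ be the image of $E$ in $J/(J_{p_1}+\cdots+J_{p_i})$, with $E_0=E$. Fix $i$ and put $p=p_i$. The kernel of $E_{i-1}\to E_i$ is $E_{i-1}\cap A$, where $A$ is the image of $J_p$ in $J/(J_{p_1}+\cdots+J_{p_{i-1}})$.

Let $a$ be the largest integer with $E_{i-1}[a]\subseteq A$. By Mazur and Kenku \cite{Mazur,Kenku}, a cyclic isogeny of elliptic curves over $\bQ$ has degree at most $163$. So the kernel has exponent at most $163a$. Since $A$ is a quotient of $J_0(N/p)^2$, we can bound $a$ as follows.
\begin{itemize}
\item If $p^2\nmid N$, then $A$ has good reduction at $p$. Lemma~\ref{lem: local}(1) gives $a\leq\ord_p\Delta_{E_{i-1}}\leq163\ord_p\Delta_E$.
\item If $p^2\mid N$ and $p\geq11$, then $p^3\nmid N$, so $A$ is semistable at $p$. Lemma~\ref{lem: local}(2) gives $a\leq12$.
\item If $p^2\mid N$ and $p\leq7$, then the endomorphism of Lemma~\ref{lem: proj} descends to the quotient and gives $a\leq2p^2(p^2-1)\leq4704$.
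\end{itemize}
Thus $e\leq\prod_{p\mid N}(10^6\ord_p\Delta_E)$, and the divisor bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop: div}]
Let $E'\subseteq J^{\new}$ be the image of $E$, and put $B=J^{\new}/E'$. The map $\varphi_*$ factors through a homomorphism $\psi:J^{\new}\to E$, and the composite $E\to E'\xrightarrow{\psi}E$ is multiplication by $m$. By Lemma~\ref{lem: old}, multiplication by $e$ factors as $E\to E'\xrightarrow{\chi}E$ for an isogeny $\chi$ over $\bQ$. So $e\psi=m\chi$ on $E'$, and
\begin{equation}
\label{eq: Eprime}
e\,\psi(E'(\bQ))\subseteq m\,E(\bQ).
\end{equation}

Choose $t\in\bT$ with $tf=c(E)f$ that kills $\Sigma(E)$, and put
\[
t'=t\prod_{p\mid N}(1+\epsilon_pw_p).
\]
This operator acts on $J^{\new}$, on $E'$ and on $B$. The variety $B$ is isogenous to the product of the abelian varieties $A_g$, one for each Galois orbit of newforms $g\neq f$ of level $N$. If $t'$ does not kill $A_g$, then $L(g,1)\neq0$, and the same holds for every conjugate of $g$. In that case $A_g(\bQ)$ is finite, by the theorem of Kolyvagin and Logachev \cite{KL} (see also \cite[Corollary 14.3]{Kato}). Hence $t'B(\bQ)$ is torsion.

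Let $q\ll\log N$ be the least odd prime not dividing $N$. The torsion of $B(\bQ)$ injects into $B(\bF_q)$, on which $T_q$ acts as $q+1$ by the Eichler--Shimura relation. So $(q+1-T_q)t'$ kills $B(\bQ)$, that is, it maps $J^{\new}(\bQ)$ into $E'(\bQ)$. Finally,
\[
\psi\circ(q+1-T_q)t'=k'\psi,\qquad\text{where } k'=\#E(\bF_q)\cdot c(E)\prod_{p\mid N}2.
\]
By \eqref{eq: Eprime} we may take $k=ek'$. This is $\ll_\varepsilon c(E)|\Delta_E|^\varepsilon$, since $N\leq|\Delta_E|$.
\end{proof}

\section{The critical subgroup $E_{\crit}(\bQ)$}
\label{sec: crit}

For a Galois orbit $Z\subset X(\overline\bQ)$ put $p_Z=\sum_{P\in Z}\varphi(P)\in E(\bQ)$. This is a positive multiple of the trace of $\varphi(P)$ for any $P\in Z$. So the points $p_Z$, with $Z$ critical, span $E_{\crit}(\bQ)\otimes\bQ$.

By the Manin--Drinfeld theorem, $\varphi$ sends cusps to torsion points. If $w$ is an Atkin--Lehner involution with $w^*\omega=-\omega$, then $\varphi\circ w+\varphi$ is constant, and evaluating at a cusp shows that the constant is torsion. For such $w$ we therefore have
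\begin{equation}
\label{eq: sign}
p_{wZ}=-p_Z\qquad\text{in }E(\bQ)\otimes\bQ.
\end{equation}

\begin{lemma}
\label{lem: cm}
If $r_{\an}(E)\geq2$ and $Z$ consists of cusps or of CM points, then $p_Z$ is torsion.
\end{lemma}

\begin{proof}
Only the CM case remains. Let $P\in Z$ have CM by an order in the imaginary quadratic field $K$. Then $P$ is the image in $X$ of a $\mathrm{GL}_2(\mathbb A_f)$-translate of a point $P_0$ of the modular tower fixed by $K^\times$. Hence $\varphi(P)=\phi(P_0)$ for a translate $\phi$ of $\varphi$.

The Gross--Zagier formula of Yuan, Zhang and Zhang \cite[Theorem 1.2]{YZZ} applies to every such $\phi$, with no condition on $K$ or on the level. For the trivial character, it expresses the height of the average of $\phi(P_0)$ over $\mathrm{Gal}(K^{\mathrm{ab}}/K)$ as a multiple of $L'(E/K,1)$. This derivative is zero, since $L(E/K,s)$ is $L(E,s)$ times an entire function. So the sum of $\varphi$ over each $\mathrm{Gal}(\overline\bQ/K)$-orbit in $Z$ is torsion.
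\end{proof}

We need two known lower bounds. The work of Hoffstein and Lockhart \cite{HL} implies $m\gg_\varepsilon N^{1-\varepsilon}/\Omega$; see Watkins \cite{Watkins} for explicit constants. With \eqref{eq: area} and $N\leq H(E)$, this gives
\begin{equation}
\label{eq: degree}
m\gg_\varepsilon N\,H(E)^{1/6-\varepsilon}.
\end{equation}
Next, let $\varsigma=\log|\Delta_E|/\log N$ be the Szpiro ratio. Refining a theorem of Hindry and Silverman, Petsche \cite[Theorem 2]{Petsche} proved that a point $R\in E(\bQ)$ of infinite order satisfies $\hh(R)\gg\varsigma^{-6}(\log2\varsigma)^{-2}\log|\Delta_E|$. Since $1\leq\varsigma\leq\log H(E)$, it follows that
\begin{equation}
\label{eq: lang}
\hh(R)\gg_\varepsilon H(E)^{-\varepsilon}.
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: main}}]
Suppose that $E$ has root number $+1$ and that $p_Z$ has infinite order for some critical orbit $Z$. Then $L(E,1)=0$ by Kolyvagin's theorem, so $r_{\an}(E)\geq2$. By Lemma~\ref{lem: cm}, $Z$ contains no cusp and no CM point.

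The Fricke involution $w$ satisfies $w^*\omega=-\omega$. So $Z'=wZ$ is a critical orbit of the same size, again without cusps or CM points. Put $x=[Z-Z']\in J(\bQ)$. By \eqref{eq: sign}, the point $y=\varphi_*x$ equals $2p_Z$ up to torsion. Thus $y$ has infinite order, and in particular $Z'\neq Z$.

We have $\hh(y)=\langle x,\varphi^*y\rangle$ and $\hh(\varphi^*y)=m\,\hh(y)$. The Cauchy--Schwarz inequality and Theorem~\ref{thm: height} give
\[
\hh(y)\leq m\,\hh(x)\ll m\,d_N\Lambda.
\]
By Proposition~\ref{prop: div}, $ky=mR$ for some $R\in E(\bQ)$, necessarily of infinite order. Hence
\[
k^2=\frac{m^2\,\hh(R)}{\hh(y)}\gg\frac{m\,\hh(R)}{d_N\Lambda}.
\]
Now $d_N\Lambda\ll_\varepsilon N^{1+\varepsilon}m^\varepsilon$ and $k\ll_\varepsilon c(E)H(E)^\varepsilon$. Inserting \eqref{eq: degree} and \eqref{eq: lang} and renaming $\varepsilon$, we obtain $c(E)\gg_\varepsilon H(E)^{1/12-\varepsilon}$. This is the contrapositive of the theorem.
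\end{proof}

\begin{proof}[{\bf Proof of Corollaries~\ref{cor: finite} and~\ref{cor: grh}}]
In the first corollary $c(E)=1$, and Theorem~\ref{thm: main} applies for large $N$ because $H(E)\geq N$.

For the second, note that $\Sigma(E)$ is stable under Galois conjugation, by Shimura's algebraicity theorem. Take one form $g$ from each orbit. The Riemann hypothesis for $L(f\otimes f,s)$ and $L(f\otimes g,s)$ provides a prime $q\nmid N$ with $q\ll(\log N)^2$ and $a_q(g)\neq a_q(f)$ \cite[Proposition 5.22]{IK}. The minimal polynomial of $a_q(g)$, evaluated at $T_q$, kills the orbit of $g$. It multiplies $f$ by a nonzero integer of absolute value at most $(4\sqrt q)^{d}$, where $d$ is the size of the orbit. Taking the product over all orbits gives $c(E)\leq(C\log N)^{\#\Sigma(E)}$ with $C$ absolute. The hypothesis then yields $c(E)\leq N^{1/12-\varepsilon/2}$ for large $N$, and Theorem~\ref{thm: main} applies with $\varepsilon/4$.
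\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: factor}}]
Let $Z_1,\dots,Z_s$ be the critical orbits without cusps or CM points, and let $n_1,\dots,n_s$ be their multiplicities in $\Div(\omega)$. By Lemma~\ref{lem: cm}, the $p_{Z_i}$ span $E_{\crit}(\bQ)\otimes\bQ$. Also
\[
F_0(x)=\prod_{i=1}^s\prod_{P\in Z_i}(x-j(P))^{n_i},
\]
so $s$ is at most the number of irreducible factors of $F_0$, counted with multiplicity.

(1) Following Chen, we use the linear equivalence of $\Div(\omega)$ and $\Div(dj)$. The latter divisor is supported on cusps and CM points. Lemma~\ref{lem: cm} therefore shows that $\sum n_ip_{Z_i}$ is torsion. When $s\geq1$, this is a nontrivial relation among the $s$ generators.

(2) The hypothesis implies that $F_0$ is squarefree. So the $Z_i$ correspond bijectively to its irreducible factors, and $\bQ(P)=\bQ(j(P))$ for $P\in Z_i$. Choose $p$ with $\epsilon_p=-1$. The involution $w_p$ permutes the $Z_i$ and preserves residue fields, so it fixes each $Z_i$. By \eqref{eq: sign}, every $p_{Z_i}$ is torsion.
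\end{proof}

\begin{remark}
The proof of Proposition~\ref{prop: div} only requires $t$ to kill those $g\in\Sigma(E)$ for which $A_g(\bQ)$ is infinite. So if $E$ has root number $+1$, large conductor and infinite critical subgroup, then $J^{\new}$ has a second simple factor with the same Atkin--Lehner signs and positive Mordell--Weil rank.
\end{remark}

\begin{remark}
Theorem~\ref{thm: height} and Proposition~\ref{prop: div} also hold for root number $-1$. In that case, however, $\Sigma(E)$ contains every other newform with the signs of $f$, and there is no reason for $c(E)$ to be small. Curves of rank three appear to need a different idea.
\end{remark}

For root number $+1$, a positive answer to the following question would leave only finitely many candidates for Question~\ref{q: chen}.

\begin{question}
Is $c(E)\leq H(E)^{1/13}$ for all but finitely many optimal elliptic curves of root number $+1$ and positive rank?
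\end{question}

\end{document}
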